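\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs,dsfont}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ind}{\mathds{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\PH}{\mathrm{PH}}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\JCC}{JCC}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Der}{Der}
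\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\GSV}{GSV}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title[Microlocal indices along arbitrary hypersurfaces]{Microlocal indices of vector fields along arbitrary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Schwartz, GSV and logarithmic indices of a holomorphic vector field tangent to a reduced hypersurface are intersection numbers with characteristic cycles, with no hypothesis on the singularities. For the logarithmic index, the constructible function involved is the indicator function of the complement if the hypersurface is strongly Euler homogeneous, and the Euler characteristic of the logarithmic de Rham complex if it is holonomic.
\end{abstract}
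\maketitle

\section{Introduction}

The Baum--Bott formula counts the singular points of a one-dimensional holomorphic foliation on a compact manifold, each weighted by its Poincar\'e--Hopf index $\Ind_{\PH}$. If the foliation leaves a hypersurface invariant, the singular points on the hypersurface carry finer weights. Among them are the Schwartz index, the GSV index and Aleksandrov's logarithmic index \cite{BSS,Al}. Liao and Zhang \cite{LZ} compare these three by writing them as intersection numbers in the cotangent bundle.

Let $D$ be a reduced hypersurface in a complex manifold $M$ of dimension $n$, with local equation $f$ and complement $U=M\setminus D$. Let $\nu$ be a germ of holomorphic vector field tangent to $D$, with an isolated zero at $x\in D$. A Hermitian metric turns $\nu$ into a continuous section $\sigma_\nu$ of $T^*M$. We write $\sharp_x(\CC(\gamma)\cdot\sigma_\nu)$ for its local intersection number with the characteristic cycle of a constructible function $\gamma$. The main theorem of Liao and Zhang \cite[Theorem 1.1]{LZ} covers three situations.
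\begin{enumerate}
\item The singularity of $D$ is isolated. Then $\gamma=\ind_D$ gives the Schwartz index, and $\gamma=\ind_U$ gives the logarithmic index up to the correction $(-1)^n(\mu-\tau)$, where $\mu$ and $\tau$ are the Milnor and Tjurina numbers.
\item The field $\nu$ is tangent to a Whitney stratification satisfying Thom's condition $w_f$. Then the nearby cycle function $\Psi_f(\ind_M)$ gives the GSV index.
\item The divisor $D$ is free, holonomic and strongly Euler homogeneous. Then $\ind_U$ gives the logarithmic index.
\end{enumerate}
Further results on these indices at isolated singularities were obtained by Machado and Seade \cite{MaS} and by Liu and Zhang \cite{LiuZ}. We know of no earlier microlocal formula for the logarithmic index outside cases (1) and (3).

Our purpose is to remove all of these hypotheses. Call a logarithmic stratum \emph{active} if one of its points is an isolated zero of some germ of logarithmic vector field. The active strata are locally finite and have analytic closures, even when $D$ is not holonomic (Lemma~\ref{lem:active}). In Propositions~\ref{prop:Sch}, \ref{prop:GSV} and \ref{prop:log} we prove the following.

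\begin{theo}\label{t1}
Let $D$ be any reduced hypersurface. There is a unique constructible function of the form
\begin{equation}\label{eq:lambda}
\lambda_D=\ind_U+\sum_{S\ \mathrm{active}}\varepsilon_S\Eu_{\overline S},\qquad \varepsilon_S\in\Z,
\end{equation}
such that, for every $x\in M$ and every germ $\nu$ of holomorphic vector field tangent to $D$ with an isolated zero at $x$,
\begin{equation}\label{eq:main}
\Ind_{\log}(\nu,D,x)=\sharp_x\big(\CC(\lambda_D)\cdot\sigma_\nu\big).
\end{equation}
If $x\in D$, the Schwartz and GSV indices of every such $\nu$ are defined, and
\[
\Sch(\nu,D,x)=\sharp_x\big(\CC(\ind_D)\cdot\sigma_\nu\big),\qquad
\GSV(\nu,D,x)=\sharp_x\big(\CC(\Psi_f(\ind_M))\cdot\sigma_\nu\big).
\]
\end{theo}

The second theorem, proved in \S\ref{sec:log}, identifies $\lambda_D$.

\begin{theo}\label{t2}
Let $D$, $\nu$ and $x\in D$ be as above.
\begin{enumerate}
\item If $D$ is strongly Euler homogeneous, then $\lambda_D=\ind_U$ and
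\[
\Ind_{\log}(\nu,D,x)=\Ind_{\PH}(\nu,x)-\Sch(\nu,D,x)\geq0.
\]
\item If $D$ is strongly Euler homogeneous on a punctured neighbourhood of $x$, then
\[
\Ind_{\log}(\nu,D,x)=\sharp_x\big(\CC(\ind_U)\cdot\sigma_\nu\big)+\chi\big(\Omega^\bullet(\log D)_x,\tfrac{df}{f}\wedge\big).
\]
\item If $D$ is holonomic, then $\lambda_D$ is the function
\[
\chi_{\mathrm{dR}}\colon y\mapsto\chi\big(\Omega^\bullet(\log D)_y,d\big).
\]
More generally, \eqref{eq:main} holds with $\chi_{\mathrm{dR}}$ in place of $\lambda_D$ whenever the logarithmic de Rham complex is constructible.
\item If $D$ is holonomic and free, then $\lambda_D=\ind_U$ only if $D$ is strongly Euler homogeneous.
\end{enumerate}
\end{theo}

Thus in case (3) of Liao and Zhang both freeness and holonomicity can be dropped, while strong Euler homogeneity cannot. At an isolated singularity, part (2) reduces to their formula with $\mu-\tau$.

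Two independent arguments are used. In \S\ref{sec:cons} we show that any index of logarithmic vector fields which obeys the law of conservation of number is a combination of Euler obstructions of active strata. In \S\ref{sec:liou} we attach an explicit cycle class in $T^*M$ to the logarithmic forms of an arbitrary $D$. A matrix factorization argument shows that its intersection with $\sigma_\nu$ is the logarithmic index. Global formulas for foliations follow in \S\ref{sec:global}.

\begin{rema}
The substance of the two theorems lies in the logarithmic index. The GSV formula follows from \cite{LZ} once one notes that its hypothesis always holds, by theorems of Teissier, Parusi\'nski and Brian\c{c}on--Maisonobe--Merle. We prove the Schwartz formula for continuous stratified vector fields on any analytic variety, which is \cite[Conjecture 4.5]{LZ}. Its key step is a form of the proportionality theorem of Brasselet and Schwartz \cite{BS}. An analogue for $1$-forms is due to Ebeling and Gusein-Zade \cite{EG05}, and \cite[Remark 1.2]{LZ} reports related unpublished work of Sch\"urmann.

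The argument of \S\ref{sec:cons} extends the way G\'omez-Mont \cite{GM} compares two conserved indices at an isolated singularity. The complex in \S\ref{sec:liou} is a variant of Walther's Liouville complex \cite{Wa}. Its deformation by $s\,df/f$ comes from Ginzburg \cite{Gi}, and was used for free divisors in \cite{LZ2}.
\end{rema}

\section{Preliminary}

\subsection{Logarithmic derivations and strata}\label{sec:strata}
We refer to Saito \cite{Sa}. Let $\Theta=\Der_M(-\log D)$ be the coherent sheaf of vector fields $\delta$ for which $c_\delta:=\delta(f)/f$ is holomorphic. Let $\Omega^q(\log D)$ be the coherent sheaf of meromorphic $q$-forms $\omega$ such that $f\omega$ and $df\wedge\omega$ are holomorphic. These are the modules used in \cite{Al}. They are stable under $d$, under exterior product with holomorphic forms and with $df/f$, and under the contractions $i_\delta$ for $\delta\in\Theta$. The divisor is \emph{free} if $\Theta$ is locally free, and in that case $\Omega^q(\log D)=\bigwedge^q\Theta^\vee$.

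The divisor is \emph{strongly Euler homogeneous} at $x\in D$ if there is $E\in\Theta_x$ with $E(x)=0$ and $c_E(x)\neq0$. This does not depend on the choice of $f$.

The \emph{logarithmic strata} are the orbits in $M$ of the local flows of logarithmic vector fields, and $D$ is \emph{holonomic} if they are locally finite. The flows preserve $D$, so the analytic type of $(M,D)$ is constant along a stratum. Let $r(x)=\dim\{\delta(x):\delta\in\Theta_x\}$ be the dimension of the stratum through $x$. The sets $M_k=\{r\leq k\}$ are analytic and invariant under the flows. If $r(x)=k$, Saito's triviality lemma \cite[(3.6)]{Sa} gives
\begin{equation}\label{eq:product}
(M,D,x)\cong(\C^k,0)\times(N,D',0).
\end{equation}
Here $\Theta$ is generated by the coordinate fields of $\C^k$ and by $\Der_N(-\log D')$, and all elements of the latter vanish at $0$.

We also use the canonical Whitney stratification of $D$ \cite[Chapter VI]{Te}. It is determined by the local analytic structure of $D$, so the flows above preserve it. Hence \emph{every logarithmic vector field is tangent to the canonical Whitney strata}.

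\subsection{Characteristic cycles}\label{sec:CC}
Our signs are those of \cite{LZ}. Thus $T^*M$ has its complex orientation, and $\CC(\Eu_Y)=(-1)^{\dim Y}[T^*_YM]$ for an irreducible subvariety $Y$. Let
\[
\Lambda=\{(y,\xi)\in T^*M:\ \xi(\delta)=0\text{ for all }\delta\in\Theta_y\}.
\]
This is the union of the conormal bundles of the logarithmic strata. It contains the conormal bundles of the canonical Whitney strata, hence the supports of $\CC(\ind_D)$ and $\CC(\ind_U)$.

Take coordinates $y_1,\dots,y_n$ centred at $x$, with dual coordinates $\xi_i$. Let $\nu=\sum a_i\partial_i$ be holomorphic with an isolated zero at $x$, and put
\[
w=\xi(\nu)=\sum a_i\xi_i,\qquad \sigma_\nu=\sum\bar a_i\,dy_i .
\]
On the graph of $\sigma_\nu$ we have $w=\sum|a_i|^2$. So near $x$ the graph meets $\{w=0\}$ only at $(x,0)$. For a germ $Z$ of $n$-dimensional analytic cycle in $\{w=0\}$, the intersection number $\sharp_x(Z\cdot\sigma_\nu)$ is the local degree on $Z$ of the map
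\begin{equation}\label{eq:degree}
(y,\xi)\longmapsto\xi-\overline{a(y)}\in\C^n .
\end{equation}
If $\nu$ is logarithmic then $\Lambda\subset\{w=0\}$, so this applies to all $n$-cycles in $\Lambda$.

The number depends only on the rational equivalence class of $Z$ in the germ $\{w=0\}$. Indeed, let $\varphi\ne0$ be a non-unit on an irreducible $(n+1)$-dimensional germ in $\{w=0\}$. Its divisor deforms to the cycles $\{\varphi=t\}$, and these miss $(x,0)$.

If $\nu$ is tangent to $Y$, then by \cite[Theorem 3.4]{LZ} its local Euler obstruction on $Y$ is
\begin{equation}\label{eq:Eu}
\Eu_Y^\nu(x)=\sharp_x\big(\CC(\Eu_Y)\cdot\sigma_\nu\big).
\end{equation}
It vanishes if $x\notin Y$. It equals $\Ind_{\PH}(\nu|_Y,x)\geq1$ if $x$ is a smooth point of $Y$, the index on a point being $1$.

\begin{prop}[{Ginzburg \cite[Theorem 3.2]{Gi}; see also \cite{BMM} and \cite[\S3]{LZ2}}]\label{prop:Gi}
Let $W$ be an open set on which $D=V(f)$. Let $\Gamma\subset T^*W\times\C$ be the closure of
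\[
\{(y,\,s\tfrac{df}{f}(y),\,s):\ y\in W\setminus D,\ s\in\C\}.
\]
Then $\Gamma$ is analytic of dimension $n+1$, and its fibre cycle $\Gamma_0$ over $s=0$ is $(-1)^n\CC(\ind_{W\setminus D})$.
\end{prop}

\subsection{The logarithmic index}
\begin{defi}[\cite{Al}]
For $\nu\in\Theta_x$ with an isolated zero at $x$, set
\[
\Ind_{\log}(\nu,D,x)=\sum_q(-1)^q\dim H_q\big(\Omega^\bullet(\log D)_x,i_\nu\big).
\]
\end{defi}
The operator $dy_i\wedge$ is a null-homotopy of multiplication by $a_i$, so the homology is supported at $x$. For $x\in U$ we have a Koszul complex, and $\Ind_{\log}=\Ind_{\PH}$.

\begin{lemm}[Conservation of number \cite{GM,GG}]\label{lem:cons}
Let $W$ and $T$ be complex manifolds. Let $K$ be a bounded complex of coherent sheaves on $W\times T$, flat over $T$, with $\sO$-linear differential. Suppose that the support of its cohomology is finite over $T$. Then $\sum_y\chi\big((K|_{W\times\{t\}})_y\big)$ is a locally constant function of $t$.
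\end{lemm}
The sum is the Euler characteristic of the derived fibre at $t$ of the direct image of $K$, which is a perfect complex on $T$. It therefore also equals the alternating sum of the generic ranks over $T$ of the cohomology sheaves of $K$.

\section{Conservative indices and Euler obstructions}\label{sec:cons}

The flows act transitively on a stratum. So every point of an active stratum is an isolated zero of some logarithmic germ.

\begin{lemm}\label{lem:active}
Let $S$ be an active stratum of dimension $k$. Then $M_k=S$ near each point of $S$, the closure $\overline S$ is an irreducible component of $M_k$, and $S=\overline S\setminus M_{k-1}$. In particular the active strata are locally finite. If $D$ is holonomic, every stratum is active.
\end{lemm}
\begin{proof}
Let $\nu\in\Theta_x$ have an isolated zero at $x\in S$. In \eqref{eq:product} we have $M_k=\C^k\times N_0$, where $N_0$ is the common zero set of $\Der_N(-\log D')$. On $M_k$ the zeros of $\nu$ are cut out by its $k$ components along $\C^k$. Hence $\dim_xM_k\leq k$ and $N_0=\{0\}$.

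Let $Y$ be the irreducible component of $M_k$ through $x$. It has dimension $k$ and is invariant under the flows, so it contains $S$. At a point of $Y\setminus M_{k-1}$, the decomposition \eqref{eq:product} shows that $Y$ is the product of $\C^k$ with a zero-dimensional germ. Thus the strata contained in $Y\setminus M_{k-1}$ are open in it. This set is connected, so it equals $S$. Local finiteness follows from that of the components of $M_0,\dots,M_n$.

Now let $D$ be holonomic and $x\in M$. Choose generators $\delta_j$ of $\Theta$ near $x$. The fields $y_i\delta_j$ vanish at $x$, and at every nearby point $y\neq x$ they span the tangent space of the stratum. By Sard's theorem a general linear combination of them has discrete zeros on $S\setminus\{x\}$, for each of the finitely many strata $S$ near $x$. Its zero set is countable and analytic, hence discrete.
\end{proof}

\begin{defi}
A \emph{conservative index} assigns an integer $J(\nu,x)$ to each $x\in M$ and each $\nu\in\Theta_x$ with an isolated zero at $x$, subject to the following rule. If $\delta_1,\dots,\delta_m\in\Theta_x$ and $\nu_t=\nu+\sum t_j\delta_j$, then for a small ball $B$ around $x$ and all sufficiently small $t$,
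\[
J(\nu,x)=\sum_{y\in B,\ \nu_t(y)=0}J(\nu_t,y).
\]
\end{defi}
The zeros of $\nu_t$ in $B$ form a compact analytic set, so they are isolated. The logarithmic index is conservative by Lemma~\ref{lem:cons}. So is $\sharp_x(Z\cdot\sigma_\nu)$ for every $n$-cycle $Z$ in $\Lambda$, by homotopy invariance of the degree. In particular $\Eu^\nu_{\overline S}(x)$ is conservative when $S$ is active.

\begin{theo}\label{theo:cons}
For every conservative index $J$ there are unique integers $j_S$ such that, for all $\nu$ and $x$,
\[
J(\nu,x)=\sum_{S\ \mathrm{active}}j_S\Eu^\nu_{\overline S}(x).
\]
\end{theo}
\begin{proof}
Assume that $J(\cdot,y)=0$ whenever $r(y)>k$. For $k=n$ this is no condition. Let $S$ be an active stratum of dimension $k$. We claim that there is an integer $j_S$ with
\begin{equation}\label{eq:claim}
J(\nu,x)=j_S\Ind_{\PH}(\nu|_S,x)\qquad\text{for all }x\in S\text{ and all }\nu.
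\end{equation}
Call an isolated zero $x\in S$ of $\nu$ \emph{$S$-simple} if it is a non-degenerate zero of $\nu|_S$. By Lemma~\ref{lem:active}, points near $S$ and outside $S$ have $r>k$. So only the zeros on $S$ contribute when a zero on $S$ is perturbed.

\emph{Step 1.} Let $x\in S$ be an isolated zero of $\nu$. Choose $\delta_1,\dots,\delta_k\in\Theta_x$ restricting to a frame of $TS$, and write $\nu|_S=\sum b_i\delta_i|_S$. The map $b\colon(S,x)\to(\C^k,0)$ is finite of degree $\Ind_{\PH}(\nu|_S,x)$. For $\nu_t=\nu-\sum t_i\delta_i$ and small $t$, conservation gives
\begin{equation}\label{eq:split}
J(\nu,x)=\sum_{y\in b^{-1}(t)}J(\nu_t,y).
\end{equation}
For general $t$ the sum has $\Ind_{\PH}(\nu|_S,x)$ terms, all at $S$-simple zeros. In particular $S$-simple zeros occur at some point of $S$, and therefore at every point of $S$.

\emph{Step 2.} Let $x$ be an $S$-simple zero of both $\nu_0$ and $\nu_1$. For $t\in\C$ put $\nu_t=(1-t)\nu_0+t\nu_1$, and let $I_t\subset\sO_{M,x}$ be the ideal of its coefficients. Let $\ell$ be the colength of $I_0$. The condition
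\[
\dim\sO_{M,x}/(I_t+\fm_x^{\ell+1})\leq\ell
\]
is Zariski open in $t$ and holds at $t=0$. By Nakayama's lemma it implies $\fm_x^\ell\subset I_t$. Non-degeneracy of $\nu_t|_S$ is Zariski open as well. So the set $T$ of those $t$ for which $x$ is an $S$-simple zero of $\nu_t$ is cofinite in $\C$, hence connected. A small change of $t\in T$ creates no new zero on $S$ near $x$, so $J(\nu_t,x)$ is locally constant on $T$. Thus $J(\nu_0,x)=J(\nu_1,x)$. Call this common value $j(x)$.

\emph{Step 3.} At an $S$-simple zero, $b$ is a local isomorphism, so \eqref{eq:split} shows that $j$ is locally constant on $S$. Hence it is a constant $j_S$. Now \eqref{eq:split} for general $t$ gives \eqref{eq:claim}.

A point with $r=k$ which is an isolated zero lies on one active stratum of dimension $k$, and in the closure of no other. Points with $r>k$ lie in none of these closures. So by \eqref{eq:claim} the conservative index $J-\sum_{\dim S=k}j_S\Eu^\nu_{\overline S}$ vanishes wherever $r>k-1$. Existence follows by descending induction on $k$.

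For uniqueness, suppose that $\sum j_S\Eu^\nu_{\overline S}$ vanishes identically, and take $S$ of largest dimension with $j_S\neq0$. Evaluation at an $S$-simple zero gives $j_S=0$, a contradiction.
\end{proof}

\section{The Liouville cycle}\label{sec:liou}

Fix $x\in M$. Let $\cA=\C\{y,\xi\}$ be the local ring of $T^*M$ at $(x,0)$, and let $\fa\subset\cA$ be the ideal generated by the functions $\xi(\delta)$, $\delta\in\Theta_x$. With $\theta=\sum\xi_i\,dy_i$, consider the complex
\[
\cL^\bullet=\big(\Omega^\bullet(\log D)_x\otimes_{\sO_{M,x}}\cA,\ \theta\wedge\big).
\]
The anticommutator of $i_\delta$ and $\theta\wedge$ is $\xi(\delta)$, so $\fa$ annihilates $H^q(\cL^\bullet)$.

When $D$ is not holonomic, $\Lambda$ has dimension greater than $n$. To extract an $n$-cycle we use the Riemann--Roch homomorphism $\td\colon G_0(X)\to A_*(X)_\Q$, from the Grothendieck group of coherent sheaves to the Chow group. It is defined for schemes of finite type over a regular base \cite[Theorem 18.3 and \S20.1]{Fu}. All our schemes are local and finite over a convergent power series ring. We grade cycles by dimension and need three properties:
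\begin{itemize}
\item[(T1)] $\td$ commutes with finite direct images;
\item[(T2)] if $G$ has support of dimension at most $n$, then $\td_n(G)$ is the usual $n$-cycle of $G$;
\item[(T3)] $\td(\sO_X)=[X]$ if $X$ is the spectrum of a complete intersection local ring.
\end{itemize}
For $X$ closed in $\Spec\cA$, it does not matter whether the base is $\cA$ or a power series ring over which $\cA$ is finite. In both cases, by (T3) and \cite[Example 18.3.12]{Fu}, $\td(G)$ is the localized Chern character of a free $\cA$-resolution of $G$, applied to $[\Spec\cA]$.

\begin{defi}
The \emph{Liouville cycle} of $D$ at $x$ is
\[
[\cL]=\sum_q(-1)^q\td_n\big(H^q(\cL^\bullet)\big)\in A_n(\Spec\cA/\fa)_\Q .
\]
\end{defi}

\subsection{An algebraic formula for intersection numbers}
Let $\nu=\sum a_i\partial_i$ have an isolated zero at $x$, and let $w=\sum a_i\xi_i$. Let $K$ be the exterior algebra over $\C$ on $e_1,\dots,e_n$, graded modulo $2$, and let $\iota_i$ be the contraction dual to $e_i$. For an $\cA$-module $G$, the operator
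\[
\partial=\sum\xi_i\iota_i-\sum a_i\,e_i\wedge
\]
on $G\otimes K$ satisfies $\partial^2=-w$. If $G$ is finitely generated and $wG=0$, then $G\otimes K$ is a $2$-periodic complex. Multiplication by $\xi_i$ and by $a_i$ is null-homotopic on it, so its homology has finite dimension. Put
\[
h(G)=\dim H_{\mathrm{even}}(G\otimes K)-\dim H_{\mathrm{odd}}(G\otimes K).
\]
This is additive in short exact sequences. It is an instance of Hochster's theta pairing \cite{Ho}. The next statement is a form of the index theorem of Buchweitz and van Straten \cite{BvS} for a quadric cone, and we give a direct proof.

\begin{prop}\label{prop:theta}
For every finitely generated $\cA/(w)$-module $G$,
\[
h(G)=\sharp_x\big(\td_n(G)\cdot\sigma_\nu\big).
\]
\end{prop}
\begin{proof}
The map $(y,\xi)\mapsto(u,\xi)=(a(y),\xi)$ is finite. It makes $G$ a finitely generated module over
\[
R=\C\{u,\xi\}/(u_1\xi_1+\dots+u_n\xi_n).
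\]
The operator $\partial$ involves only $u$ and $\xi$, so $h$ is defined on $G_0(R)$. On the quadric cone the map $\xi-\bar u$ vanishes only at the origin. As in \S\ref{sec:CC}, its local degree is a homomorphism $\deg\colon A_n(\Spec R)\to\Z$. The map \eqref{eq:degree} is the composite of our finite map with $\xi-\bar u$. By (T1) it is therefore enough to show that $h=\deg\circ\td_n$ on $G_0(R)$.

For $G=R/(u)$, the complex is the Koszul complex of $\xi$ on $\C\{\xi\}$, so $h=1$. By (T2) also $\deg\td_n=1$.

For $G=R$, the complex is a matrix factorization of the equation of the cone, reduced modulo that equation. It is exact, so $h=0$. If $n\geq2$, then $\dim R=2n-1>n$ and $\td_n(R)=0$ by (T3). If $n=1$, then $\td_1(R)$ is the sum of the two axes, whose degrees are $1$ and $-1$. In both cases $\deg\td_n(R)=0$.

It remains to see that these two modules generate $G_0(R)$. Taking syzygies shows that $G_0(R)$ is generated by maximal Cohen--Macaulay modules. By Kn\"orrer's periodicity theorem \cite{Kn}, their stable category is equivalent to that of the node $u_1\xi_1=0$. So there are exactly two indecomposable non-free ones, each a syzygy of the other, and $G_0(R)/\Z[R]$ is cyclic. The homomorphism $h$ from this cyclic group to $\Z$ sends $[R/(u)]$ to $1$. Hence it is an isomorphism, and $[R/(u)]$ is a generator.
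\end{proof}

\begin{theo}\label{theo:liou}
For every reduced $D$ and every $\nu\in\Theta_x$ with an isolated zero at $x$,
\[
\Ind_{\log}(\nu,D,x)=\sharp_x\big([\cL]\cdot\sigma_\nu\big).
\]
\end{theo}
\begin{proof}
On $\cL=\bigoplus\cL^q$ the odd operator $\partial'=\theta\wedge{}+i_\nu$ has square $w$. Hence $\cL\otimes K$ is a $2$-periodic complex for the differential $\Delta$ given on $\cL^q\otimes K$ by $\partial'+(-1)^q\partial$. We compute its Euler characteristic in two ways.

First, $C=(\xi)\cL\otimes K^0\oplus\cL\otimes K^{\geq1}$ is a subcomplex. The quotient is $(\Omega^\bullet(\log D)_x,i_\nu)$, graded modulo $2$. We show that $C$ is exact. The only part of $\Delta$ that lowers the degree in $K$ is $\kappa=\pm\sum\xi_i\iota_i$. The sequence $\xi_1,\dots,\xi_n$ is regular on $\cL$, so $(C,\kappa)$ is exact. Let $z\in C$ be a $\Delta$-cycle whose lowest component in $K$ is $z_j$. Then $\kappa z_j=0$, so $z_j=\kappa v$ with $v$ of degree $j+1$. All components of $z-\Delta v$ have degree at least $j+1$. After finitely many such steps we find that $z$ is a boundary. Thus
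\[
\chi(\cL\otimes K)=\Ind_{\log}(\nu,D,x).
\]

Second, let $B^q\subset Z^q\subset\cL^q$ be the boundaries and cycles of $\theta\wedge$. The submodules
\[
\cdots\subset\cL^{<q}\oplus B^q\subset\cL^{<q}\oplus Z^q\subset\cL^{<q+1}\oplus B^{q+1}\subset\cdots
\]
form a finite filtration of $\cL$ which is stable under $\partial'$. There are two kinds of subquotients. One is $H^q(\cL^\bullet)$, of parity $q$, with $\partial'=0$. The other is $\cL^q/Z^q\oplus B^{q+1}$. On the latter, the inverse of $\theta\wedge\colon\cL^q/Z^q\to B^{q+1}$ is an odd $\cA$-linear operator whose anticommutator with $\partial'$ is the identity. It contracts the tensor product of this subquotient with $K$. Therefore
\[
\chi(\cL\otimes K)=\sum_q(-1)^qh\big(H^q(\cL^\bullet)\big).
\]
Since $w\in\fa$, Proposition~\ref{prop:theta} finishes the proof.
\end{proof}

\subsection{Two computations of the Liouville cycle}

\begin{prop}\label{prop:dR}
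If $D$ is holonomic, the complex $(\Omega^\bullet(\log D),d)$ is $\C$-constructible. Whenever it is $\C$-constructible, $\CC(\chi_{\mathrm{dR}})$ is supported in $\Lambda$ and represents $[\cL]$ at every point.
\end{prop}
\begin{proof}
Following M.~Saito \cite{MSa}, form the complex of coherent right $\sD_M$-modules $\cM^\bullet=\Omega^\bullet(\log D)\otimes_{\sO_M}\sD_M$, with differential
\[
\omega\otimes P\longmapsto d\omega\otimes P+\sum dy_i\wedge\omega\otimes\partial_iP .
\]
Since $\sD_M$ is flat over $\sO_M$, we have $\cM^\bullet\otimes^L_{\sD_M}\sO_M=(\Omega^\bullet(\log D),d)$.

Give $\cM^q$ the good filtration $F_p\cM^q=\Omega^q(\log D)\otimes F_{p+q}\sD_M$. The graded complex at $x$ is $(\Omega^\bullet(\log D)_x[\xi],\theta\wedge)$. It becomes $\cL^\bullet$ after the flat extension $\sO_{M,x}[\xi]\to\cA$. The spectral sequence of a bounded complex with good filtrations degenerates after finitely many steps, and it converges to $\gr H^q(\cM^\bullet)$ for the induced good filtrations \cite{La}. Each page is the cohomology of the preceding one. So $\fa$ annihilates $\gr H^q(\cM^\bullet)_x\otimes\cA$, and
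\begin{equation}\label{eq:ss}
\sum(-1)^q[H^q(\cL^\bullet)]=\sum(-1)^q[\gr H^q(\cM^\bullet)_x\otimes\cA]\quad\text{in }G_0(\cA/\fa).
\end{equation}
In particular the characteristic variety of $\cM^\bullet$ lies in $\Lambda$.

If $D$ is holonomic then $\dim\Lambda=n$. So the modules $H^q(\cM^\bullet)$ are holonomic, and Kashiwara's constructibility theorem gives the first assertion. In general, the characteristic variety of a coherent complex equals the microsupport of its de Rham complex \cite[Theorem 11.3.3]{KS}. Hence the modules $H^q(\cM^\bullet)$ are holonomic whenever $\Omega^\bullet(\log D)$ is constructible.

For a holonomic right module $\cN$, Kashiwara's local index theorem \cite{Ka,BDK} says that the cycle of $\gr\cN$ is $\CC(\gamma)$, where $\gamma(y)=\chi\big((\cN\otimes^L_{\sD_M}\sO_M)_y\big)$. Apply $\td_n$ to \eqref{eq:ss} and use (T2). The right side becomes $\CC(\chi_{\mathrm{dR}})$.
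\end{proof}

For holonomic free divisors, the constructibility goes back to Calder\'on-Moreno \cite{Ca}.

\begin{prop}\label{prop:punct}
Suppose that $D$ is strongly Euler homogeneous on a punctured neighbourhood of $x\in D$. Then $e(D,x):=\chi\big(\Omega^\bullet(\log D)_x,\frac{df}{f}\wedge\big)$ is finite, and
\[
[\cL]=\CC(\ind_U)+e(D,x)\,[T^*_xM].
\]
\end{prop}
\begin{proof}
Let $W$ be a small neighbourhood of $x$. Pull $\Omega^\bullet(\log D)$ back to $T^*W\times\C$, give it the differential $(\theta-s\,df/f)\wedge$, and call its cohomology sheaves $\mathcal H^q$. Contraction with $\delta\in\Theta$ shows that $\xi(\delta)-sc_\delta$ annihilates $\mathcal H^q$. At $y\in D\setminus\{x\}$ we can choose $\delta$ with $\delta(y)=0$ and $c_\delta(y)\neq0$. Hence
\[
\operatorname{Supp}\mathcal H^q\subset\Gamma\cup F\cup\{s=0\},\qquad F=T^*_xM\times\C,
\]
with $\Gamma$ as in Proposition~\ref{prop:Gi}.

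We compute the alternating sums of the multiplicities of the $\mathcal H^q$ along $\Gamma$ and along $F$. Over $U$ the complex is the cohomological Koszul complex of the equations of $\Gamma$, so the first sum is $(-1)^n$. The \L ojasiewicz inequality $\|df\|\geq|f|^\alpha$, with $\alpha<1$, shows that $\Gamma\cap F\subset\{s=0\}$. So near the point $(y,\xi,s)=(x,0,-1)$ the $\mathcal H^q$ are supported on $F$, which maps isomorphically to the $(\xi,s)$-space. The fibre of the complex over $(\xi,s)=(0,-1)$ is $(\Omega^\bullet(\log D),\frac{df}f\wedge)$. By Lemma~\ref{lem:cons} and the comment after it, $e(D,x)$ is finite and equals the second sum.

For a finitely generated $\cA\{s\}$-module $G$ annihilated by all $\xi(\delta)-sc_\delta$, put
\[
\operatorname{sp}(G)=\td_n(G/sG)-\td_n\big(\ker(s\colon G\to G)\big)\in A_n(\Spec\cA/\fa)_\Q .
\]
This is additive by the snake lemma. The long exact sequence for multiplication by $s$ gives
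\[
[\cL]=\sum(-1)^q\operatorname{sp}\big(\mathcal H^q_{(x,0,0)}\big).
\]
Filter each stalk with quotients $\cA\{s\}/\fp$, where $\fp$ is prime. If $s\in\fp$, the two terms of $\operatorname{sp}$ cancel. If $s\notin\fp$, then $V(\fp)\subset\Gamma\cup F$. By (T2) the contribution is then zero, unless $V(\fp)$ is a component of $\Gamma\cup F$, in which case it is the fibre cycle of that component over $s=0$. Thus $[\cL]=(-1)^n\Gamma_0+e(D,x)[T^*_xM]$, and Proposition~\ref{prop:Gi} applies.
\end{proof}

\section{Microlocal formulas for the three indices}

\subsection{The Schwartz index on arbitrary varieties}
Let $V$ be a closed analytic subset of an open set $W\subset\C^n$, with a complex analytic Whitney stratification. Let $\nu$ be a continuous stratified vector field on $V$ with an isolated zero at $x$.

We use the definition of the Schwartz index in \cite[\S2.1]{EG}; compare \cite[\S2.4]{BSS}. Take a small ball $B$ around $x$. There is a continuous stratified field $\nu'$ which equals $\nu$ near $V\cap\partial B$, has finitely many zeros in $V\cap B$, and is a \emph{radial extension} near each zero $p$. The last condition means the following. If $V_p$ is the stratum of $p$ and $\rho$ is the squared distance to $V_p$, then $d\rho(\nu')>0$ on $V\setminus V_p$ near $p$. One sets
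\[
\Sch(\nu,V,x)=\sum_p\Ind_{\PH}(\nu'|_{V_p},p).
\]

\begin{prop}\label{prop:Sch}
We have $\Sch(\nu,V,x)=\sharp_x\big(\CC(\ind_V)\cdot\sigma_\nu\big)$.
\end{prop}
\begin{proof}
Identify sections of $T^*W$ with real $1$-forms by taking real parts. Call a form \emph{regular} at $y\in V$ if it does not vanish on the tangent space of the stratum of $y$. Its graph misses $\CC(\ind_V)$ over such a point. Any form which is positive on a stratified vector is regular there. By conservation of intersection numbers, it suffices to prove at each zero $p$ of $\nu'$ that
\[
\sharp_p\big(\CC(\ind_V)\cdot\sigma_{\nu'}\big)=\Ind_{\PH}(\nu'|_{V_p},p).
\]

Let $\pi$ be the nearest point projection to $V_p$. By Whitney's condition (b), $(\pi,\rho)$ is a submersion on every other stratum near $p$ \cite[Lemma 7.3]{Mat}. For a continuous real $1$-form $\eta$ on $V_p$ and a constant $C>0$, the form $\omega_\eta=\pi^*\eta+C\,d\rho$ is therefore regular except at the zeros of $\eta$. At an isolated zero $z$ of $\eta$ put
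\[
i(\eta,z)=\sharp_z(\CC(\ind_V)\cdot\omega_\eta).
\]
This number is independent of $C$ and is conserved under deformations of $\eta$.

Suppose that $\eta=d\varphi$, where $\varphi$ has a non-degenerate minimum at $z$. Then $\varphi\circ\pi+C\rho$ has a non-degenerate minimum at $z$ as a function on $W$. So do its convex combinations $g$ with $|y-z|^2$. Uniformly in these combinations, $dg_y(y-z)\geq c\,\|dg_y\|\,|y-z|>0$ for $y\neq z$ near $z$. By condition (b), the secant $y-z$ is asymptotically tangent to the stratum of $y$. So all the forms $dg$ are regular on one punctured neighbourhood of $z$. The local index formula \cite[Corollary 5.0.1]{Sc} now gives
\[
i(d\varphi,z)=\sharp_z\big(\CC(\ind_V)\cdot d|y-z|^2\big)=\ind_V(z)=1.
\]
By Hopf's theorem, $i(\eta,z)$ depends only on the index of $\eta$ at $z$. By conservation it is additive in that index. Hence it equals that index.

Finally let $\eta$ be the Euclidean dual of $\nu'|_{V_p}$, and restrict to the intersection of $V$ with a small sphere around $p$. There $\pi^*\eta(\nu')>0$ near $V_p$, while $d\rho(\nu')$ is non-negative, and positive off $V_p$. By compactness $\omega_\eta(\nu')>0$ for large $C$. The linear homotopy from $\omega_\eta$ to $\sigma_{\nu'}$ is then regular on this set. So $\sharp_p(\CC(\ind_V)\cdot\sigma_{\nu'})=i(\eta,p)=\Ind_{\PH}(\nu'|_{V_p},p)$.
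\end{proof}

By \S\ref{sec:strata}, the proposition applies to $V=D$ and every logarithmic $\nu$ with an isolated zero.

\subsection{The GSV index}
The GSV index is the total Poincar\'e--Hopf index of a lift of $\nu|_D$ to the Milnor fibre. It is defined in \cite[\S3.5]{BSS} when $\nu$ is tangent to a Whitney stratification of $D$ satisfying $w_f$. This is condition $(\ast\ast)$ of \cite{LZ}.

\begin{prop}\label{prop:GSV}
Every $\nu\in\Theta_x$ satisfies $(\ast\ast)$. If $x\in D$ is an isolated zero of $\nu$, then
\[
\GSV(\nu,D,x)=\sharp_x\big(\CC(\Psi_f(\ind_M))\cdot\sigma_\nu\big).
\]
\end{prop}
\begin{proof}
The field $\nu$ is tangent to the canonical Whitney stratification. Every complex analytic Whitney stratification of the zero set of a holomorphic function $f$ on a manifold satisfies $w_f$, by \cite{Pa} or \cite{BMM}. So $(\ast\ast)$ holds, and the formula is \cite[Proposition 4.8]{LZ}.
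\end{proof}

\subsection{The logarithmic index}\label{sec:log}

\begin{prop}\label{prop:log}
There is a unique function $\lambda_D$ of the form \eqref{eq:lambda} satisfying \eqref{eq:main}. Its formation commutes with restriction to open subsets.
\end{prop}
\begin{proof}
Apply Theorem~\ref{theo:cons} to the conservative index
\[
J(\nu,x)=\Ind_{\log}(\nu,D,x)-\sharp_x(\CC(\ind_U)\cdot\sigma_\nu),
\]
and use \eqref{eq:Eu}. For $W$ open, the active strata of $D\cap W$ are the connected components of the sets $S\cap W$ with $S$ active. Their closures in $W$ are the irreducible components of the sets $\overline S\cap W$. So $\lambda_D|_W$ has the form \eqref{eq:lambda}, and uniqueness gives $\lambda_D|_W=\lambda_{D\cap W}$.
\end{proof}

This completes the proof of Theorem~\ref{t1}. We turn to Theorem~\ref{t2}.

\begin{lemm}\label{lem:unit}
Let $\nu\in\Theta_x$ have an isolated zero at $x\in D$, and suppose that $c_\nu(x)\neq0$. Then $\Ind_{\log}(\nu,D,x)=0$ and $\sharp_x(\CC(\ind_U)\cdot\sigma_\nu)=0$.
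\end{lemm}
\begin{proof}
The operator $c_\nu^{-1}\frac{df}f\wedge$ is a contracting homotopy for $i_\nu$, which gives the first equality.

For the second, we have $w=sc_\nu$ on the fibre $\Gamma_s$ of $\Gamma$, whereas $w$ is real and non-negative on the graph of $\sigma_\nu$. Let $s\to0$ with $sc_\nu(x)$ real and negative. Over a fixed small ball around $x$ we have $\operatorname{Re}(sc_\nu)<0$, so $\Gamma_s$ misses the graph. Hence $\sharp_x(\Gamma_0\cdot\sigma_\nu)=0$, and Proposition~\ref{prop:Gi} applies.
\end{proof}

\begin{prop}\label{prop:SEH}
Suppose that $D$ is strongly Euler homogeneous along every active stratum contained in $D$. Then $\lambda_D=\ind_U$. Moreover $\Ind_{\log}(\nu,D,x)$ is the number of zeros in $U$ near $x$, counted with multiplicity, of a general small logarithmic perturbation of $\nu$.
\end{prop}
\begin{proof}
Let $J$ be as in the proof of Proposition~\ref{prop:log}. Suppose that some $\varepsilon_S$ is non-zero, and take such an $S$ of largest dimension. For every isolated zero $x\in S$ of a logarithmic field $\nu$ we then have
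\[
J(\nu,x)=\varepsilon_S\Ind_{\PH}(\nu|_S,x)\neq0 .
\]
As $J$ vanishes on $U$, we have $S\subset D$. Take such a $\nu$, and take $E\in\Theta_x$ with $E(x)=0$ and $c_E(x)\neq0$. For small $t\neq0$ the field $\nu+tE$ satisfies the hypotheses of Lemma~\ref{lem:unit}. So $J(\nu+tE,x)=0$, a contradiction.

For the second assertion, let $\delta_1,\dots,\delta_m$ generate $\Theta$ near $x$ and put $\nu_t=\nu+\sum t_j\delta_j$. For small $t$ the zeros of $\nu_t$ near $x$ are isolated, so they lie on the finitely many active strata near $x$. Let $S\subset D$ be one of these, of dimension $k$. For $y\in S$, strong Euler homogeneity shows that $\nu_t(y)=0$ and $c_{\nu_t}(y)=0$ impose $k+1$ independent affine conditions on $t$. The pairs $(y,t)$ satisfying them form a manifold of dimension $m-1$, whose image in $\C^m$ has measure zero. So for almost all small $t$, Lemma~\ref{lem:unit} applies at every zero of $\nu_t$ on $D$. By conservation only the zeros in $U$ contribute.
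\end{proof}

Together with Proposition~\ref{prop:Sch} and $\ind_U=\ind_M-\ind_D$, this proves Theorem~\ref{t2}(1). The next two propositions give parts (2)--(4). Let $J_f$ be the ideal generated by the partial derivatives of $f$.

\begin{prop}\label{prop:e}
If $D$ is strongly Euler homogeneous on a punctured neighbourhood of $x\in D$, then
\[
\Ind_{\log}(\nu,D,x)=\sharp_x\big(\CC(\ind_U)\cdot\sigma_\nu\big)+e(D,x).
\]
If moreover $D$ is free at $x$ or has an isolated singularity at $x$, then
\[
e(D,x)=(-1)^n\dim\sO_{M,x}/(J_f:f).
\]
At an isolated singularity this is $(-1)^n(\mu-\tau)$.
\end{prop}
\begin{proof}
The first formula follows from Theorem~\ref{theo:liou} and Proposition~\ref{prop:punct}.

The module $\Omega^n(\log D)_x$ is generated by $dy_1\wedge\dots\wedge dy_n/f$, and $\Omega^{n-1}(\log D)_x$ consists of the contractions of this form with $\Theta_x$. So the top cohomology of $\frac{df}f\wedge$ is the quotient of $\sO_{M,x}$ by $\{c_\delta:\delta\in\Theta_x\}=(J_f:f)$. We check that the lower cohomology vanishes.

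In the free case the complex is the Koszul complex on $n$ generators of this ideal, which has finite colength. At an isolated singularity, let $\omega$ be a cocycle of degree less than $n$. The partial derivatives of $f$ form a regular sequence, so $f\omega=df\wedge\eta$ with $\eta$ holomorphic, and $\omega$ is a coboundary. Finally $\sO_{M,x}/(J_f:f)\cong(J_f,f)/J_f$ has dimension $\mu-\tau$.
\end{proof}

\begin{prop}\label{prop:hol}
If $(\Omega^\bullet(\log D),d)$ is $\C$-constructible, then
\[
\Ind_{\log}(\nu,D,x)=\sharp_x\big(\CC(\chi_{\mathrm{dR}})\cdot\sigma_\nu\big).
\]
If $D$ is holonomic, then $\lambda_D=\chi_{\mathrm{dR}}$. If $D$ is holonomic and free, then $\lambda_D=\ind_U$ if and only if $D$ is strongly Euler homogeneous.
\end{prop}
\begin{proof}
The formula follows from Theorem~\ref{theo:liou} and Proposition~\ref{prop:dR}. If $D$ is holonomic, all strata are active and the components of $\Lambda$ are the varieties $T^*_{\overline S}M$. So $\chi_{\mathrm{dR}}$ has the form \eqref{eq:lambda}, and it equals $\lambda_D$ by uniqueness.

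Suppose that $D$ is holonomic and free, but not strongly Euler homogeneous. Take a stratum of largest dimension along which the condition fails. Apply \eqref{eq:product} at one of its points $x$, and let $g$ be an equation of $D'$. The divisor $D'$ is holonomic and free, and it is strongly Euler homogeneous except at $0$. All its logarithmic fields vanish at $0$, so all their functions $c_\delta$ vanish at $0$. Thus $(J_g:g)$ is a proper ideal, and $e(D',0)\neq0$.

By Proposition~\ref{prop:e}, Proposition~\ref{prop:SEH} on $N\setminus\{0\}$, and uniqueness,
\[
\lambda_{D'}=\ind_{N\setminus D'}+e(D',0)\ind_{\{0\}} .
\]
The homotopy operator of the Poincar\'e lemma along $\C^k$ preserves logarithmic forms. So the logarithmic de Rham complexes of $D$ at $x$ and of $D'$ at $0$ have the same cohomology. Hence $\lambda_D(x)=\lambda_{D'}(0)\neq0=\ind_U(x)$. The converse is Proposition~\ref{prop:SEH}.
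\end{proof}

\begin{rema}
Outside the cases of Theorem~\ref{t2} we have no closed formula for the individual integers $\varepsilon_S$. They are determined recursively from one test field per active stratum: at an $S$-simple zero $x$ of $\nu$,
\[
\varepsilon_S=J(\nu,x)-\sum_{\dim S'>\dim S}\varepsilon_{S'}\Eu^\nu_{\overline{S'}}(x).
\]
The explicit formula of Theorem~\ref{theo:liou} holds in all cases.
\end{rema}

\subsection{Example: a divisor that is neither free nor holonomic}
Near $0\in\C^4$ let
\[
f=z_1z_2(z_1+z_2)\big(z_1+(2+z_3z_4)z_2\big).
\]
The singular locus of $D$ is the plane $z_1=z_2=0$. The field $E=z_1\partial_1+z_2\partial_2$ vanishes there and $E(f)=4f$, so $D$ is strongly Euler homogeneous. The cross ratio of the four branches is constant along strata. So the strata in this plane lie in level sets of $z_3z_4$, and $D$ is not holonomic.

Put $g=z_1z_2^2(z_1+z_2)$. Then $z_4g=\partial_3f$ and $z_3g=\partial_4f$. Also $z_1g,z_2g\in J_f$, because two coprime binary cubics generate all quintics. If $g$ were in $J_f$, then on $z_3=z_4=0$ we would have $g=\delta(f)$ for a linear field $\delta$ in $z_1,z_2$. This field would be tangent to three lines, hence a multiple of $E$, which is impossible. So $\sO_{\C^4,0}/J_f$ has depth $0$, and $D$ is not free.

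Let $H=(\partial_2f)\partial_1-(\partial_1f)\partial_2$. For $1\leq k\leq l$ consider the logarithmic field
\[
\nu=z_3\partial_3-z_4\partial_4+(z_1-z_2)^kE+z_1^lH .
\]
Its zeros lie in the plane $z_3=z_4=0$. There $E$ and $H$ are independent off the four lines of $D$, and on each line $H$ is $E$ times a quadratic function. So the zero at the origin is isolated.

For general small $\alpha,\beta$, the field $\nu'=\nu-\alpha E-\beta H$ has $kl$ non-degenerate zeros in $U$, given by $(z_1-z_2)^k=\alpha$ and $z_1^l=\beta$. At its zeros on $D$, the function $c_{\nu'}=4((z_1-z_2)^k-\alpha)$ does not vanish. Hence
\[
\Ind_{\log}(\nu,D,0)=\sharp_0\big(\CC(\ind_U)\cdot\sigma_\nu\big)=kl .
\]

\section{Global index formulas for foliations}\label{sec:global}

Let $M$ be compact, and let $\cF$ be a one-dimensional holomorphic foliation with tangent bundle $L$. Assume that $\cF$ is logarithmic along $D$ and has isolated singularities. Its indices are those of local generating vector fields. Let $c_*$ be MacPherson's Chern class transformation. The following extends the formulas for the sum of the logarithmic indices in \cite{CM} and \cite[Corollary 5.7]{LZ} to all reduced divisors.

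\begin{coro}
For every reduced hypersurface $D$,
\[
\sum_{x\in\Sing(\cF)\setminus D}\Ind_{\PH}(\cF,x)+\sum_{x\in\Sing(\cF)\cap D}\Ind_{\log}(\cF,D,x)=\int_Mc(L)^{-1}\cap c_*(\lambda_D),
\]
and
\[
\sum_{x\in\Sing(\cF)\cap D}\Sch(\cF,D,x)=\int_Mc(L)^{-1}\cap c_*(\ind_D).
\]
If the set $\Sigma$ of points where $D$ is not strongly Euler homogeneous is finite, the first total equals
\[
\int_Mc(L)^{-1}\cap c_*(\ind_U)+\sum_{x\in\Sigma}e(D,x).
\]
\end{coro}
\begin{proof}
We use the method of \cite[\S5]{LZ}. Let $\CC(\gamma)$ be supported in $\Lambda$, and let $\JCC(\gamma)$ be the cycle in $T^*M\otimes L$ which agrees with it in local trivializations of $L$. A Hermitian metric turns $\cF$ into a section of $T^*M\otimes L$. This section meets $\JCC(\gamma)$ only over $\Sing(\cF)$, with local intersection numbers $\sharp_x(\CC(\gamma)\cdot\sigma_\nu)$. It is homotopic to the zero section, whose intersection number with $\JCC(\gamma)$ is $\int_Mc(L)^{-1}\cap c_*(\gamma)$ by \cite[Propositions 2.11 and 2.13]{LZ}. Taking $\gamma=\lambda_D$ and $\gamma=\ind_D$, Theorem~\ref{t1} gives the first two formulas.

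If $\Sigma$ is finite, its points are zero-dimensional strata, so they lie in $\Sing(\cF)$. Take $\gamma=\ind_U$. Apply Proposition~\ref{prop:e} at the points of $\Sigma$, and Proposition~\ref{prop:SEH} on $M\setminus\Sigma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A.~G. Aleksandrov, \emph{The index of vector fields and logarithmic differential forms}, Funct. Anal. Appl. 39 (2005), 245--255.

\bibitem{BS} J.-P. Brasselet and M.-H. Schwartz, \emph{Sur les classes de Chern d'un ensemble analytique complexe}, Ast\'erisque 82--83 (1981), 93--147.

\bibitem{BSS} J.-P. Brasselet, J. Seade and T. Suwa, \emph{Vector fields on singular varieties}, Lecture Notes in Math. 1987, Springer, 2009.

\bibitem{BMM} J. Brian\c{c}on, Ph. Maisonobe and M. Merle, \emph{Localisation de syst\`emes diff\'erentiels, stratifications de Whitney et condition de Thom}, Invent. Math. 117 (1994), 531--550.

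\bibitem{BDK} J.-L. Brylinski, A. Dubson and M. Kashiwara, \emph{Formule de l'indice pour modules holonomes et obstruction d'Euler locale}, C. R. Acad. Sci. Paris 293 (1981), 573--576.

\bibitem{BvS} R.-O. Buchweitz and D. van Straten, \emph{An index theorem for modules on a hypersurface singularity}, Mosc. Math. J. 12 (2012), 237--259.

\bibitem{Ca} F.~J. Calder\'on-Moreno, \emph{Logarithmic differential operators and logarithmic de Rham complexes relative to a free divisor}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 701--714.

\bibitem{CM} M. Corr\^ea and D. da Silva Machado, \emph{Global residue formula for logarithmic indices of foliations}, arXiv:1809.07616.

\bibitem{EG05} W. Ebeling and S.~M. Gusein-Zade, \emph{Radial index and Euler obstruction of a 1-form on a singular variety}, Geom. Dedicata 113 (2005), 231--241.

\bibitem{EG} W. Ebeling and S.~M. Gusein-Zade, \emph{Indices of vector fields and 1-forms}, arXiv:2107.01967.

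\bibitem{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{Gi} V. Ginzburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986), 327--402.

\bibitem{GG} L. Giraldo and X. G\'omez-Mont, \emph{A law of conservation of number for local Euler characteristics}, Contemp. Math. 311 (2002), 251--259.

\bibitem{GM} X. G\'omez-Mont, \emph{An algebraic formula for the index of a vector field on a hypersurface with an isolated singularity}, J. Algebraic Geom. 7 (1998), 731--752.

\bibitem{Ho} M. Hochster, \emph{The dimension of an intersection in an ambient hypersurface}, Lecture Notes in Math. 862, Springer, 1981, 93--106.

\bibitem{Ka} M. Kashiwara, \emph{Index theorem for a maximally overdetermined system of linear differential equations}, Proc. Japan Acad. 49 (1973), 803--804.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

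\bibitem{Kn} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.

\bibitem{La} G. Laumon, \emph{Sur la cat\'egorie d\'eriv\'ee des $\mathcal D$-modules filtr\'es}, Lecture Notes in Math. 1016, Springer, 1983, 151--237.

\bibitem{LZ2} X. Liao and X. Zhang, \emph{Logarithmic versions of Ginzburg's sharp operation for free divisors}, arXiv:2505.24236.

\bibitem{LZ} X. Liao and X. Zhang, \emph{Microlocal indices and Chern classes of foliations}, arXiv:2512.13126.

\bibitem{LiuZ} J. Liu and X. Zhang, \emph{Criteria for weighted homogeneity via logarithmic vector fields}, arXiv:2606.29886.

\bibitem{MaS} D. da Silva Machado and J. Seade, \emph{Generic vector fields on isolated complex hypersurface germs}, arXiv:2605.09210.

\bibitem{Mat} J. Mather, \emph{Notes on topological stability}, Bull. Amer. Math. Soc. 49 (2012), 475--506.

\bibitem{Pa} A. Parusi\'nski, \emph{Limits of tangent spaces to fibres and the $w_f$ condition}, Duke Math. J. 72 (1993), 99--108.

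\bibitem{Sa} K. Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{MSa} M. Saito, \emph{Induced $\mathcal D$-modules and differential complexes}, Bull. Soc. Math. France 117 (1989), 361--387.

\bibitem{Sc} J. Sch\"urmann, \emph{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem{Te} B. Teissier, \emph{Vari\'et\'es polaires II}, Lecture Notes in Math. 961, Springer, 1982, 314--491.

\bibitem{Wa} U. Walther, \emph{The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$}, Invent. Math. 207 (2017), 1239--1287.

\end{thebibliography}
\end{document}
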